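\documentclass[10pt,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\zero}{\mathbf{0}}

\begin{document}
\title{Masked Indexing for the Sliced Channel: A Short Construction of Almost Optimal Codes for Substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A DNA storage system holds its data as an unordered set of $M$ strings of length $L$. Sima, Raviv, and Bruck showed that $K$ substitutions in such a set can be corrected in polynomial time with order-wise optimal redundancy. Most of their proof is spent on an algorithm that turns data into indices of large pairwise Hamming distance. We prove their theorem without this algorithm. Our indices are plain data bits, masked by codewords of a BCH code that are all determined by one short seed. Each pair of strings rules out at most one seed, so a good seed is found by direct search. The resulting proof covers the full parameter range of the theorem and gives a smaller redundancy.
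\end{abstract}

\section{Introduction}\label{section:introduction}
Synthetic DNA is a dense and durable storage medium, as the experiments in~\cite{Church,Goldman} and their successors have shown. Since only short molecules can be synthesized, a file is spread over many of them, and their order is lost in the pool where they are kept. The \emph{sliced channel} models this situation. Its input is a set of $M$ binary strings of length $L$, and its output is the same set after at most $K$ bits have been flipped in total.

Codes over unordered sets were studied in~\cite{CodingOverSets,Song,WeiSchwartz}; see~\cite{Survey} for an overview. Numbering the strings restores their order, and~\cite{Anchor} shows how to protect such numbers from errors, but this approach costs a number of redundant bits that is linear in $M$. The work of~\cite{Sliced} showed that $2K\log ML+O(1)$ bits suffice, that this order is optimal for constant $K$, and that $O(K^2\log ML)$ bits can be attained explicitly. For $t$ erroneous strings with $\varepsilon$ substitutions each, \cite{WeiSchwartz} gives explicit codes whose redundancy has leading terms $(8t+2)\log M+2t\varepsilon\lceil\log L\rceil$. With $t=\varepsilon=K$, this is again quadratic in $K$. Sima, Raviv, and Bruck made the leading terms linear in $K$ by a method they named \emph{robust indexing}. Our purpose is to give a simpler proof of their main theorem, which reads as follows. Throughout, $M\ge2$ and $K\ge1$.

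\begin{theorem}[{\cite[Theorem 1]{Robust}}]\label{theorem:main}
Let $M,L,K$ be integers, put $L'=3\log M+4K^2+2$, and suppose that $L\ge L'+4KL'+2K\log(4KL')$. Then there is an explicit $K$-substitution code with $poly(M,L,K)$-time encoding and decoding whose redundancy is at most
\[
2K\log ML+(12K+2)\log M+O(K^3)+O(K\log\log ML).
\]
\end{theorem}

We keep the decoding plan of~\cite{Robust}. Every string begins with a data-dependent index, the indices are at distance at least $2K+1$ from each other, and a string with a fixed index stores the checks on the set of indices. The difficulty is to produce such indices efficiently while losing almost no information. In~\cite[Section IV]{Robust} they are built one after another, bit by bit, by a walk on a tree whose weights count the words in the Hamming balls around all earlier indices. That proof needs a preliminary map to well-spaced integers, a recursion for the weights, an invariant of the walk, an inversion formula, a proof that the indices come out sorted, and an estimate of the ball volume.

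We replace all of this by one observation, Lemma~\ref{lemma:mask}. Give the $i$-th string a distinct tag $a_i$ in a small field, and take arbitrary data bits $\bb_i$. Its index is $\bb_i+G(sa_i)$, where $G$ encodes a linear code of distance $4K+1$ and the seed $s$ is common to all strings. Two given indices are then too close for \emph{at most one} value of $s$. This leads to the following statement, from which Theorem~\ref{theorem:main} follows by comparing parameters.

\begin{theorem}\label{theorem:masked}
Let $\ell=\lceil2\log M\rceil$, let $\nu$ be the least positive integer with $\ell+2K\nu<2^\nu$, and put
\[
m=\ell+2K\nu,\qquad R=\ell+(2K+1)m+K\lceil\log L\rceil+K\lceil\log ML\rceil.
\]
If $R\le L$, then there is an explicit $K$-substitution code with deterministic $poly(M,L,K)$-time encoding and decoding whose redundancy is at most $R$.
\end{theorem}

\begin{remark}\label{remark:better}
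We have $R=2K\log ML+(3K+4)\log M+O(K^2\log(K+\log M))$; see the Appendix. For fixed $K$, the coefficient $12K+2$ in Theorem~\ref{theorem:main} therefore drops to $3K+4$.
\end{remark}

The ingredients of the mask have earlier sources. Cheng, Jin, Li, and Wu~\cite{CJLW} add a pseudorandom string to the message and record its seed, in order to obtain distinct substrings for edit correction. Counting the multipliers that make some pair collide is familiar from perfect hashing~\cite{FKS}, and masking by codewords from coding for defective memories~\cite{Heegard}. We have not seen them combined as in Lemma~\ref{lemma:mask}. To protect the set of indices we use the BCH sketch of~\cite{DORS}; BCH codes serve the same purpose in~\cite{WeiSchwartz}.

Section~\ref{section:preliminaries} fixes the model and recalls the classical tools. Section~\ref{section:code} gives the code, and Section~\ref{section:seed} shows how to find its seed. The Appendix compares the parameters of the two theorems.

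\section{Preliminaries}\label{section:preliminaries}
Logarithms are to base $2$, and $\log M$ need not be an integer. We write $[n]=\{1,\ldots,n\}$, $d_H$ for Hamming distance, and $\triangle$ for symmetric difference. Binary strings are added modulo $2$. We identify $\{0,1\}^\lambda$ with the field $\F_{2^\lambda}$, which can be constructed deterministically in $poly(\lambda)$ time~\cite{Shoup}.

A \emph{word} is a set of $M$ distinct \emph{strings} in $\{0,1\}^L$. The channel flips at most $K$ of its $ML$ bits and outputs the set of resulting strings. A family $\cC$ of words is a \emph{$K$-substitution code} if no output can arise from two different members of $\cC$. Its redundancy is $r(\cC)=\log\binom{2^L}{M}-\log|\cC|$.

The only error-correcting codes we need are binary BCH codes. The \emph{syndrome} of a set $A\subseteq\F_{2^\lambda}\setminus\{0\}$ is
\[
\sigma_t(A)=\Big(\sum_{a\in A}a,\ \sum_{a\in A}a^3,\ \ldots,\ \sum_{a\in A}a^{2t-1}\Big)\in\{0,1\}^{t\lambda}.
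\]

\begin{lemma}[BCH decoding; {\cite[Lemma 6.2 and Construction 6]{DORS}}]\label{lemma:bch}
Let $A,A'\subseteq\F_{2^\lambda}\setminus\{0\}$ satisfy $|A\triangle A'|\le t$. Then $A$ can be computed from $A'$ and $\sigma_t(A)$ in $poly(t,\lambda,|A'|)$ time.
\end{lemma}

This is the textbook decoder. The sum $\sigma_t(A)+\sigma_t(A')$ gives the odd power sums of $A\triangle A'$, squaring gives the even ones, and the Berlekamp--Massey algorithm gives the error locator polynomial. Its roots are found deterministically in $poly(t,\lambda)$ time by~\cite{Berlekamp}.

For $n<2^\lambda$, binary expansion identifies the positions $1,\ldots,n$ with nonzero elements of $\F_{2^\lambda}$. For $\bv\in\{0,1\}^n$, let $\sigma_t(\bv)$ be the syndrome of the support of $\bv$. By Lemma~\ref{lemma:bch}, knowing $\sigma_t(\bv)$ allows us to correct $t$ substitutions in $\bv$. In particular, the kernel of the linear map $\sigma_t$ corrects $t$ substitutions, so it has minimum distance at least $2t+1$. Its dimension is at least $n-t\lambda$. Hence, for $t\lambda\le n$, Gaussian elimination yields an injective linear map from $\{0,1\}^{n-t\lambda}$ into this kernel. We call it the \emph{$(n,t,\lambda)$ BCH encoder}; it can be evaluated, and decoded from $t$ substitutions, in $poly(n)$ time.

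We also use the lexicographic numbering of subsets~\cite{Cover}. This is a bijection $F_{com}$ from $[\binom nk]$ to the $k$-subsets of $[n]$, computable in both directions in $poly(n)$ time.

\section{Masked indexing for substitution errors}\label{section:code}
Take $\ell,\nu,m,R$ as in Theorem~\ref{theorem:masked}, with $R\le L$. The first $m$ bits of a string are its \emph{index}. A codeword consists of $M-1$ data strings and one \emph{header}, whose index is $\zero$. The header carries the mask seed, a syndrome of the set of indices, and a syndrome of the sorted data strings. We use two BCH encoders:
\begin{itemize}
\item $G:\F_{2^\ell}\to\{0,1\}^m$, with parameters $(m,2K,\nu)$, produces the masks. Its image has minimum distance at least $4K+1$.
\item $E:\{0,1\}^{L-m-K\lceil\log L\rceil}\to\{0,1\}^{L-m}$, with parameters $(L-m,K,\lceil\log L\rceil)$, protects the header from $K$ substitutions.
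\end{itemize}
The indices come from the next lemma, which is proved in Section~\ref{section:seed}.

\begin{lemma}\label{lemma:mask}
Let $a_0,\ldots,a_{M-1}\in\F_{2^\ell}$ be distinct, and let $\bb_0,\ldots,\bb_{M-1}\in\{0,1\}^m$ be arbitrary. In $poly(M,m)$ time one can find $s\in\F_{2^\ell}$ such that the strings $\bz_i=\bb_i+G(sa_i)$ satisfy $d_H(\bz_i,\bz_j)\ge2K+1$ for all $i\ne j$.
\end{lemma}

A message consists of an integer $d\in\big[\binom{2^\ell-1}{M-1}\big]$, a string $\bw\in\{0,1\}^{L-R}$, and strings $\bb_i\in\{0,1\}^m$ and $\bc_i\in\{0,1\}^{L-m-\ell}$ for $i\in[M-1]$.

\medskip\noindent\textbf{Encoding:}
\begin{itemize}
\item[\textbf{(1)}] Let $a_1<\cdots<a_{M-1}$ be the members of $F_{com}(d)\subseteq[2^\ell-1]$, read as nonzero elements of $\F_{2^\ell}$. Put $a_0=0$ and $\bb_0=\zero$. Obtain $s$ and $\bz_0,\ldots,\bz_{M-1}$ from Lemma~\ref{lemma:mask}. Then $\bz_0=\zero$, so $Z=\{\bz_1,\ldots,\bz_{M-1}\}$ is a subset of $\F_{2^m}\setminus\{0\}$.
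\item[\textbf{(2)}] Put $\bx_i=(\bz_i,a_i,\bc_i)$ for $i\in[M-1]$. Let $\bv$ be the concatenation of these strings, taken in the lexicographic order of their indices.
\item[\textbf{(3)}] Form the header
\[
\bx_0=\big(\bz_0,\ E(s,\sigma_{2K}(Z),\sigma_K(\bv),\bw)\big),
\]
where $\sigma_K(\bv)$ is taken with $\lambda=\lceil\log ML\rceil$. The four arguments have $\ell$, $2Km$, $K\lceil\log ML\rceil$ and $L-R$ bits, which add up to the input length of $E$. Output $\{\bx_0,\ldots,\bx_{M-1}\}$.
\end{itemize}

Let $\bx_i'$ be the string into which the channel turns $\bx_i$, and let $\bz_i'$ be its index. Since $d_H(\bz_i',\bz_i)\le K$, Lemma~\ref{lemma:mask} and the triangle inequality give
\begin{equation}\label{equation:match}
d_H(\bz_i',\bz_j)\le K\quad\text{if and only if}\quad i=j.
\end{equation}
Thus the $M$ received indices are distinct, $\bz'_i\neq\zero$ for $i\ge1$, and a decoder that knows $\bz_j$ can pick out $\bx_j'$ from the received set.

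\medskip\noindent\textbf{Decoding:}
\begin{itemize}
\item[\textbf{(1)}] Since $\bz_0=\zero$ is known, locate $\bx_0'$ by~\eqref{equation:match}. Decode $E$ to obtain $s$, $\sigma_{2K}(Z)$, $\sigma_K(\bv)$ and $\bw$.
\item[\textbf{(2)}] Let $Z'$ be the set of indices of the other received strings. At most $K$ indices were changed, so $|Z\triangle Z'|\le2K$. Recover $Z$ by Lemma~\ref{lemma:bch}.
\item[\textbf{(3)}] Go through $Z$ in lexicographic order, and for each member pick out its received string by~\eqref{equation:match}. The concatenation of these strings differs from $\bv$ in at most $K$ positions. Recover $\bv$ from $\sigma_K(\bv)$ by Lemma~\ref{lemma:bch}.
\item[\textbf{(4)}] Split $\bv$ into the triples $(\bz_i,a_i,\bc_i)$ and sort them by $a_i$. Output $d=F_{com}^{-1}(\{a_1,\ldots,a_{M-1}\})$, the strings $\bb_i=\bz_i+G(sa_i)$ and $\bc_i$, and $\bw$.
\end{itemize}

The message is always recovered, so the encoder is injective and its image $\cC$ is a $K$-substitution code. Every step takes polynomial time, because $2^\ell<2M^2$ and $m\le L$. To count the messages, note that $2^\ell\ge M^2$ gives $\prod_{i=1}^{M-1}(1-i/2^\ell)\ge1-\binom M2/2^\ell\ge\frac12$. Hence
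\[
|\cC|=\binom{2^\ell-1}{M-1}2^{(M-1)(L-\ell)}\,2^{L-R}
=\frac{2^{ML-R}}{(M-1)!}\prod_{i=1}^{M-1}\Big(1-\frac{i}{2^\ell}\Big)
\ge\frac{2^{ML-R}}{M!}\ge2^{-R}\binom{2^L}{M},
\]
where we used $M\ge2$. Thus $r(\cC)\le R$, which proves Theorem~\ref{theorem:masked}.

The Appendix checks that the hypothesis of Theorem~\ref{theorem:main} implies
\begin{equation}\label{equation:parameters}
R\le L\qquad\text{and}\qquad R\le2K\log ML+(7K+6)\log M+O(K^3).
\end{equation}
As $7K+6\le12K+2$, Theorem~\ref{theorem:main} follows.

\section{Computing the seed in polynomial time}\label{section:seed}
\begin{proof}[Proof of Lemma~\ref{lemma:mask}]
Say that a pair $i<j$ \emph{rules out} $s$ if
\[
\bz_i+\bz_j=\bb_i+\bb_j+G\big(s(a_i+a_j)\big)
\]
has weight at most $2K$. Suppose that one pair rules out both $s$ and $s'$. Adding the two expressions shows that the codeword $G\big((s+s')(a_i+a_j)\big)$ has weight at most $4K$, so it is zero. Since $G$ is injective and $a_i\ne a_j$, we get $s=s'$. Therefore at most $\binom M2<2^\ell$ seeds are ruled out. Test the $2^\ell<2M^2$ seeds in order against all pairs, and return the first one that remains.
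\end{proof}

\begin{remark}
It is the code $G$ that keeps the search short. If the masks were products $sa_i$ in $\F_{2^m}$, each pair would rule out $\sum_{h\le2K}\binom mh$ seeds, a number that is not polynomial in $K$.
\end{remark}

\section{Conclusions and Future Work}
One seed of about $2\log M$ bits is enough to turn arbitrary data into indices of pairwise distance at least $2K+1$. Together with BCH decoding, this proves the substitution theorem of~\cite{Robust} and lowers its redundancy. We have not treated the separate result of~\cite{Robust} on deletions. Our argument relies on Hamming distance being invariant under translation, and it would be interesting to find an equally simple mask for the deletion distance.

\appendices
\section{Proof of Eq.~\eqref{equation:parameters}}
Put $j=\lfloor\ell/(2K)\rfloor$. Since $\ell<2K(j+1)$ and $4K\le6K^2+2K\le8^K$, we have
\[
\ell+2K(j+3K)<4Kj+6K^2+2K\le(j+1)8^K\le2^{j+3K}.
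\]
Hence $\nu\le j+3K$, and $m\le2\ell+6K^2\le4\log M+6K^2+2$. Substituting into the definition of $R$ gives
\[
R-2K\log L\le(9K+6)\log M+12K^3+6K^2+6K+3,
\]
which is the second claim of~\eqref{equation:parameters}. The right-hand side is at most
\[
(12K+3)\log M+16K^3+4K^2+6K+2=(4K+1)L'-2K.
\]
Now let $L_0=(4K+1)L'+2K\log(4KL')$, so that the hypothesis reads $L\ge L_0$. From $L'\ge4K\ge4$ we get $\log(4KL')\le2\log L'\le L'$, and so $L_0\le8KL'$. The function $x-2K\log x$ increases for $x\ge3K$, and $L_0\ge3K$. Therefore
\[
L-2K\log L\ge L_0-2K\log(8KL')=(4K+1)L'-2K\ge R-2K\log L,
\]
which is the first claim. This completes the proof of Theorem~\ref{theorem:main}.

For Remark~\ref{remark:better}, put $n=K+\ell$ and $\nu_1=2\lceil\log n\rceil+2\le2n$. Then $\ell+2K\nu_1\le\ell+4Kn<4n^2\le2^{\nu_1}$, so $\nu\le\nu_1$. Thus $m=2\log M+O(K\log(K+\log M))$, and substituting into the definition of $R$ gives the stated estimate.

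\end{document}
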